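\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Ordinary hyperspheres and an optimal structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypersphere is \emph{ordinary} for a set of $n$ points in general position in $\RR^d$ if it passes through exactly $d+1$ of them.
For $d\ge3$, we describe all sets in which the proportion of $(d+1)$-subsets spanning ordinary hyperspheres is below a small absolute constant.
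For fixed $d$, this was previously known for proportions $O(n^{-7/8})$.
We deduce an exact formula for the minimum number of ordinary hyperspheres, valid once $n$ is linear rather than exponential in $d$.
In odd dimensions we determine the number of ordinary hyperspheres of every such set up to an absolute constant factor, and we obtain the two bounds on the number of $(d+2)$-point hyperspheres that Lin and Swanepoel left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A line is \emph{ordinary} for a finite planar set if it passes through precisely two of its points.
Green and Tao~\cite{GT} settled the Dirac--Motzkin conjecture and the orchard problem for large sets by showing that a set with few ordinary lines lies almost entirely on a cubic curve.
Structure theorems of the same kind followed for circles~\cite{LMMSSZ}, for planes~\cite{Ball,LS19}, and for hyperplanes~\cite{BJ,LS20}.
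Lin and Swanepoel~\cite{LS21} then carried the last of these over to hyperspheres.

All of these theorems require the ordinary objects to form a vanishing proportion of all spanned objects.
In this paper we show that for hyperspheres in dimension at least $3$ a small constant proportion suffices, and that the constant does not depend on the dimension.

\begin{definition}
Hyperplanes count as hyperspheres.
A set $P\subset\RR^d$ is in \emph{spherical general position} if no $(d-2)$-sphere or $(d-2)$-flat contains $d+1$ of its points.
A \emph{$j$-point hypersphere} of $P$ is one that meets $P$ in exactly $j$ points, and a $(d+1)$-point hypersphere is called \emph{ordinary}.
\end{definition}

Throughout, $C$ is a sufficiently large and $c>0$ a sufficiently small absolute constant.
The constants in $O(\cdot)$ are absolute as well.

The main theorem of~\cite{LS21} assumes $n\ge Cd^32^d$.
It gives the minimum number of ordinary hyperspheres as $\binom{n-1}{d}$ for odd $d$, and as $\binom{n-1}{d}-O\bigl(d2^{-d/2}\binom{n}{d/2}\bigr)$ for even $d$, where the exact value can be found by a recursion.
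We replace the threshold by a linear one and give the value in closed form.
For even $d$, put $r=d+2$, let $G=\ZZ_{n/2}\times\ZZ_2$ if $4$ divides both $n$ and $r$, and let $G=\ZZ_n$ otherwise.
With $\nu_e$ the number of elements of order $e$ in $G$, set
\[ M_d(n)=\frac1n\sum_{e\mid\gcd(n,r)}\nu_e\binom{n/e}{r/e}. \]
For cyclic $G$ this is the number of necklaces with $r$ black and $n-r$ white beads.

\begin{theorem}\label{thm:min}
Let $d\ge3$ and $n\ge Cd$.
Among $n$-point sets in spherical general position in $\RR^d$ that do not lie on a hypersphere, the minimum number of ordinary hyperspheres is
\[ \binom{n-1}{d}\quad\text{if $d$ is odd},\qquad \binom{n}{d+1}-(d+2)M_d(n)\quad\text{if $d$ is even}. \]
For odd $d$, the extremal sets are those with $n-1$ points on a hypersphere.
\end{theorem}

In odd dimensions this is the case $k=1$ of a statement about all sets.

\begin{theorem}\label{thm:odd}
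Let $d\ge3$ be odd and $n\ge Cd$.
Let $P\subset\RR^d$ be a set of $n$ points in spherical general position, and let $n-k$ be the largest number of its points on a hypersphere.
Then the number of ordinary hyperspheres of $P$ lies between $cT$ and $T$, where
\[ T=\min\left\{k\binom{n-1}{d},\binom{n}{d+1}\right\}. \]
\end{theorem}

We next turn to the orchard problem.
For odd $d$, Lin and Swanepoel \cite[Problem~1.3]{LS21} ask for the maximum number of $(d+2)$-point hyperspheres.
They point out that they have neither a superlinear lower bound nor an upper bound that beats $\frac1{d+2}\binom{n-1}{d+1}$ by a constant factor.
We supply both.

\begin{theorem}\label{thm:orchard}
Let $d\ge3$ and $n\ge Cd$, and let $t_d(n)$ be the maximum number of $(d+2)$-point hyperspheres of a set of $n$ points in spherical general position in $\RR^d$.
If $d$ is even, then $t_d(n)=M_d(n)$.
If $d$ is odd, then
\[ \frac1{d+1}\binom{n-2}{d}\le t_d(n)\le\frac{1-c}{d+2}\binom{n-1}{d+1}. \]
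\end{theorem}

For $d=4$, Theorems~\ref{thm:min} and~\ref{thm:orchard} agree with the values listed in~\cite{LS21}.
For odd $d$ a factor of order $n$ remains between our bounds, so the order of magnitude of $t_d(n)$ is still open.

These results rest on the following structure theorem.
We write $P'\subset\SS^d\subset\RR^{d+1}$ for the preimage of $P$ under stereographic projection.
A \emph{closed coset} on a curve is a coset of a finite subgroup such that hyperplanes spanned by its points meet the curve only within the coset; see Section~\ref{sec:curves}.

\begin{theorem}\label{thm:structure}
Let $d\ge3$, $K>0$ and $n\ge Cd\max\{K,1\}$.
Let $P\subset\RR^d$ be a set of $n$ points in spherical general position with at most $K\binom nd$ ordinary hyperspheres.
Then one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item All but $O(K)$ points of $P$ lie on a hypersphere.
\item The dimension $d$ is even, and there is a closed coset $X$ on an elliptic normal curve or rational acnodal curve of degree $d+2$ in $\SS^d$ with $|P'\setminus X|=O(K)$ and $|X\setminus P'|=O(dK)$.
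\end{enumerate}
\end{theorem}

In \cite[Theorem~1.4]{LS21} the hypothesis is $n>C\max\{(dK)^8,d^32^dK\}$ and the error term is $O(d2^dK)$.
Our range is optimal up to the value of $C$, because for $K\ge n/(d+1)$ every set has at most $K\binom nd$ ordinary hyperspheres.
We in fact prove the corresponding result for ordinary hyperplanes in all dimensions from $4$ on (Theorem~\ref{thm:hyperplane}).
It covers the range $K=o(n)$ proposed by Ball and Jimenez \cite[Section~7]{BJ}, who reached $K=o(n^{1/7})$ in dimension $4$.

The proof starts from the triangular grids of Green and Tao.
When a constant proportion of the lines is ordinary, these give only cubics through boundedly many points.
The main new step, Lemma~\ref{lem:dense}, is an induction on scales showing that such local curves must contain a positive proportion of the whole set.
It uses cuttings, as in the incidence bounds of Clarkson et al.~\cite{CEGSW}.
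A second application of the same lemma, in a different projection, disposes of reducible cubics.
Passing between dimensions by projection follows \cite{Ball,BM,LS20}, and the use of Lemma~\ref{lem:GT} to locate a coset follows \cite{GT,LS20}.
We arrange these steps so that nothing is lost as the dimension grows.

Section~\ref{sec:curves} collects facts about curves, and Section~\ref{sec:dense} contains the planar arguments.
The theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:proof2}.

\section{Curves of genus one and projection}\label{sec:curves}

A set $P$ of $n$ points in $\RR\PP^D$ is in \emph{general position} if any $D$ of them span a hyperplane.
A hyperplane is \emph{ordinary} if it contains exactly $D$ of them.
We write $\ord(P)$ for the number of ordinary hyperplanes, and put
\[ \eps(P)=\ord(P)\Big/\binom nD,\qquad K(P)=\ord(P)\Big/\binom{n-1}{D-1}=\frac{\eps(P)n}{D}. \]
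Stereographic projection matches sets in spherical general position in $\RR^d$ with sets in general position on $\SS^d\subset\RR\PP^{D}$, where $D=d+1$, and it matches hyperspheres with hyperplane sections.

For $S\subset P$ with $|S|\le D-2$, let $\pi_S$ be the projection from the span of $S$, and let $P_S=\pi_S(P\setminus S)$.
This is a set of $n-|S|$ points in general position in $\RR\PP^{D-|S|}$, whose points we identify with those of $P\setminus S$.
We abbreviate $\pi_{\{p,q\}}$ to $\pi_{pq}$, and so on.
By double counting, $\eps(P)$ is the mean of $\eps(P_S)$ over all $S$ of a given size.
We often use the union bound $\binom{n-k}{j}\ge(1-jk/n)\binom nj$.

Curves are taken in $\CC\PP^D$, and the image of a curve under a projection means the closure of the image.
We use B\'ezout's theorem freely.
An irreducible non-degenerate curve has degree at least $D$, with equality only for rational normal curves.
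If $\delta$ is irreducible and not a line, then the degree of the map $\pi_p|_\delta$ times the degree of $\pi_p(\delta)$ is $\deg\delta$ minus the multiplicity of $p$ on $\delta$.
See~\cite{Harris} for this background.

An irreducible non-degenerate curve of degree $D+1$ is a smooth rational curve, an elliptic normal curve, or a rational curve with a single node or cusp \cite[Section~3]{LS20}.
In the last two cases we call it a \emph{genus one curve}.
It then has arithmetic genus one and is embedded by a complete linear system.
The following two properties are standard consequences of the Riemann--Roch theorem.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The set $\delta^*$ of smooth points is an abelian group. There is $\omega\in\delta^*$ such that $D+1$ smooth points, counted with multiplicity, form a hyperplane section if and only if their sum is $\omega$. Any $D$ distinct smooth points span a hyperplane.
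\item\label{G2} If $D\ge3$ and $p\in\delta^*$, then $\pi_p$ extends to an isomorphism of $\delta$ onto a genus one curve in $\CC\PP^{D-1}$, for which $\omega$ is replaced by $\omega-p$.
\end{enumerate}
If $\delta$ is defined over $\RR$, we choose a real origin, so that the real smooth points form a subgroup containing $\omega$.
If this group has a finite subgroup of order greater than $2$, then $\delta$ is elliptic or acnodal, and the group is $\RR/\ZZ$ or $\RR/\ZZ\times\ZZ_2$ \cite[Section~3]{LS20}.

\begin{definition}
A \emph{closed coset} is a coset $H+x$ of a finite subgroup $H$ of the real smooth points of a genus one curve in $\CC\PP^D$, with $x$ real and $(D+1)x\in H+\omega$.
\end{definition}

We quote three results of Lin and Swanepoel.

\begin{lemma}\label{lem:LS}\mbox{}
\begin{enumerate}[label=\rm(\alph*)]
\item For an irreducible non-planar curve $\delta$ of degree $e$, there are $O(e^4)$ points $p$, on or off $\delta$, for which $\pi_p$ is not birational on $\delta$ {\rm\cite[Lemmas~2.2 and~2.3]{LS20}}.
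\item If $\delta\subset\CC\PP^D$ is a non-degenerate smooth rational curve of degree $D+1$ and $D\ge4$, then $\pi_p(\delta)$ is smooth and rational for all but at most three $p\in\delta$ {\rm\cite[Lemma~3.7]{LS20}}.
\item Any $n$ points on a smooth rational quartic in $\CC\PP^3$ form $O(n^{8/3})$ coplanar quadruples {\rm\cite[Theorem~1.4]{LS19}}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:off}
Let $\delta\subset\CC\PP^D$ be a genus one curve.
\begin{enumerate}[label=\rm(\alph*)]
\item If $D\ge3$, then $\delta$ is an intersection of quadrics.
\item Let $D\ge4$ and $x\notin\delta$, and let $B\subset\delta^*$ be finite with $|B|\ge2D$. For all but a proportion $O(D/|B|)$ of the $(D-2)$-subsets $S$ of $B$, the point $\pi_S(x)$ is defined and lies off the cubic $\pi_S(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\ge4$ and $x\notin\delta$.
We claim that at most two points $p\in\delta^*$ satisfy $\pi_p(x)\in\pi_p(\delta)$.
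Suppose that $\pi_p(x)=\pi_p(y)$ and $\pi_q(x)=\pi_q(z)$, where $y,z\in\delta$ and $x,p,q$ are not collinear.
Then $\pi_{pq}(y)=\pi_{pq}(z)$, so $y=z$ by two applications of~\ref{G2}.
As $y\ne q$ and $z\ne p$, the point $y$ lies on both lines $px$ and $qx$.
Hence $y=x$, which is absurd.
So all such $p$ lie on one line, and by~\ref{G2} there are at most two.

Part (a) is classical for $D=3$; see \cite[Section~3]{LS19}.
For larger $D$ it follows by induction from the claim, by taking cones over quadrics that contain $\pi_p(\delta)$ and miss $\pi_p(x)$.

For (b), choose the points of $S$ one at a time, projecting after each choice.
While the ambient dimension is at least $4$, the claim excludes at most two choices per step.
In dimension $4$ the curve has prime degree $5$, so $\pi_x$ maps it birationally onto a non-planar curve.
By Lemma~\ref{lem:LS}(a), all but $O(1)$ choices of $s$ then make $\pi_{xs}$ birational on it.
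So we may assume that in dimension $3$ the map $\pi_x$ sends the curve birationally onto a plane quartic.
A last point $s$ fails only if the line $xs$ meets the curve again or is tangent at $s$.
Then $\pi_x(s)$ is a singular point of the quartic, which excludes $O(1)$ choices.
\end{proof}

By (a) and B\'ezout's theorem, a genus one curve with $D\ge3$ and more than $2(D+1)$ real points equals its complex conjugate, so it is defined over $\RR$.

We need two results of Green and Tao, the first in a special case.

\begin{lemma}[{\cite[Proposition~A.5 and Lemma~7.7]{GT}}]\label{lem:GT}\mbox{}
\begin{enumerate}[label=\rm(\alph*)]
\item Let $A,A'$ be $n$-element subsets of an abelian group, and let $\Lambda\le cn$. If $a+b\in A'$ for all but at most $\Lambda n$ pairs $(a,b)\in A^2$, then $A$ differs from a coset of a finite subgroup in $O(\Lambda)$ elements.
\item Let $X$ be a coset of a finite subgroup of a real elliptic or acnodal plane cubic, with $|X|\ge C$. Every real point off the cubic lies on at least $|X|/1000$ lines that meet $X$ exactly once.
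\end{enumerate}
\end{lemma}

Our constructions all use the following curve.

\begin{lemma}\label{lem:curve}
For every $j\ge2$ there is an elliptic normal curve of degree $2j$ whose real points lie on $\SS^{2j-2}\subset\RR^{2j-1}$ and form the group $\RR/\ZZ\times\ZZ_2$, with $\omega=0$.
\end{lemma}

\begin{proof}
Let $f=-(x^2-1)(x^2-4)$.
The smooth projective model of $y^2=f(x)$ has genus one, two real ovals, and no real point at infinity.
The functions $1,x,\dots,x^j,y,xy,\dots,x^{j-2}y$ embed it as an elliptic normal curve of degree $2j$.
Take $(1,0)$ as the origin.
Since $(x-1)^j$ vanishes there to order $2j$, we have $\omega=0$.

For large $\lambda$, the polynomial $\lambda-f\sum_{i=0}^{j-2}x^{2i}-\frac12\sum_{i=1}^jx^{2i}$ is positive on $\RR$.
It therefore equals $s_1^2+s_2^2$ for real polynomials $s_1,s_2$ of degree at most $j$.
On the curve,
\[ \sum_{i=0}^{j-2}(x^iy)^2+\frac12\sum_{i=1}^j(x^i)^2+s_1(x)^2+s_2(x)^2=\lambda. \]
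This is an ellipsoid in the affine coordinates $x,\dots,x^j,y,\dots,x^{j-2}y$, and an affine map takes it to the unit sphere.
\end{proof}

\section{Dense pairs and triangular grids}\label{sec:dense}

Let $Q\subset\RR\PP^2$ be finite.
The lines through a point $a$ form a circle.
A \emph{wedge at $a$} is the union of an arc of these lines, with $a$ itself removed.

\begin{definition}
Let $\mathcal F$ be a family of subsets of $Q$.
An ordered pair $(a,b)$ of distinct points of $Q$ is \emph{$m$-dense} for $\mathcal F$ if there are a set $F\in\mathcal F$ containing $a$ and $b$, and a wedge at $a$ containing $b$, such that the wedge contains at most $m$ points of $Q$ and at least $m^{4/5}$ points of $F$.
\end{definition}

\begin{lemma}\label{lem:dense}
Let $|Q|=n$ and $m\ge6^{20}$.
Suppose that each member of $\mathcal F$ has at most $\beta n$ points, and that any two members share at most $9$ points.
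Then the number of $m$-dense pairs is $O\bigl((\beta+m^{-3/10})n^2\bigr)$.
\end{lemma}

\begin{proof}
Let $g(m)$ be the number of $m$-dense pairs.
Put $M=m^{3/2}$, so that $m^{4/5}\ge6\sqrt M$.
For $R\subseteq Q$ with $|R|\le M$, call $F\in\mathcal F$ \emph{heavy in $R$} if $|F\cap R|\ge6\sqrt M$.
Suppose that $t$ sets are heavy, and let $\sigma$ be the sum of their intersection sizes with $R$.
Then $t\le\sigma/(6\sqrt M)$, and the Cauchy--Schwarz inequality gives $\sigma^2/M\le\sigma+9t^2\le\sigma+\sigma^2/(4M)$.
Hence
\begin{equation}\label{eq:heavy}
\sum_{F\text{ heavy in }R}|F\cap R|\le2M.
\end{equation}

If $M\ge n$, then every set that witnesses an $m$-dense pair has at least $6\sqrt n$ points.
So \eqref{eq:heavy}, with $R=Q$ and $n$ in place of $M$, gives $g(m)\le2\beta n^2$.
It is therefore enough to prove that for $M<n$,
\begin{equation}\label{eq:step}
g(m)\le g(M)+O(m^{-3/10}n^2),
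\end{equation}
since the errors at the scales $m,m^{3/2},m^{9/4},\dots$ decay at least geometrically.

Dualise each $a\in Q$ to a line $a^*$, and choose an affine chart containing all crossings of these lines.
By the cutting lemma (\cite{CF}; see also \cite[Lemma~4.5.3]{Mat}), the plane can be divided into $O(n^2/M^2)$ possibly unbounded triangles, the interior of each meeting at most $M$ of the lines.
For a triangle $\Delta$, let $R_\Delta$ be the set of $a\in Q$ for which $a^*$ meets the interior of $\Delta$, and call each such intersection a \emph{piece}.
There are $O(n^2/M)$ pieces.
Each is an open arc of a projective line and has at most two endpoints.

Let $(a,b)$ be $m$-dense, with witness $F$.
Its wedge is dual to an arc $I$ of $a^*$ that contains $v=a^*\cap b^*$ and meets at most $m$ other lines.
In particular, at most $m+1$ lines pass through $v$.
We discard the pair in three cases.
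\begin{itemize}
\item The point $v$ is a corner of a triangle. This affects $O(m^2n^2/M^2)$ pairs.
\item The point $v$ is on a side of a triangle and is not a corner. Then $a^*$ or $b^*$ enters the interior at $v$, so $v$ is an endpoint of a piece of that line. Each endpoint of a piece accounts for $O(m)$ such pairs.
\item The point $v$ is in a piece of $a^*$, and $I$ contains an endpoint of this piece. Then $b^*$ is among the first $m$ lines met along $a^*$ from that endpoint, so again each endpoint accounts for $O(m)$ pairs.
\end{itemize}
In total we have discarded $O(mn^2/M)=O(m^{-1/2}n^2)$ pairs.

For each remaining pair, $I$ lies in the piece of $a^*$ in some triangle $\Delta$.
Thus $F$ is heavy in $R_\Delta$ and $a\in F\cap R_\Delta$.
By \eqref{eq:heavy} there are $O(n^2/M)$ such triples $(\Delta,F,a)$.
If the piece is crossed by at least $M^{4/5}$ lines dual to points of $F$, then the wedge dual to the piece shows that $(a,b)$ is $M$-dense.
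Otherwise the triple accounts for fewer than $M^{4/5}$ pairs, since $b\in F$ and $b^*$ crosses the piece.
As $M^{-1/5}=m^{-3/10}$, this proves \eqref{eq:step}.
\end{proof}

The next lemma is a form of the local analysis in \cite[Sections~3--5]{GT}.
We recall the argument.

\begin{lemma}\label{lem:grid}
For each integer $L\ge2$ there is $C_L\ge L$ with the following property.
Let $Q\subset\RR\PP^2$ be a non-collinear set of more than $4L+1$ points.
For all but at most $C_L\ord(Q)$ of the $3$-point lines $\{a_0,b_0,c_0\}$, there are distinct points $a_i,b_i,c_i\in Q$, $|i|\le L$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\{a_i,b_j,c_k\}$ is a $3$-point line whenever $i+j+k=0$;
\item the $2L+1$ of these \emph{grid lines} through $a_0$ are consecutive among the spanned lines through $a_0$, and likewise for $b_0$ and $c_0$;
\item all the points $a_i,b_i,c_i$ lie on a cubic curve, possibly reducible.
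\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge of the dual arrangement \emph{good} if both its ends have degree $6$ and both its faces are triangles.
At most $16\ord(Q)$ edges are not good \cite[Proposition~3.1]{GT}.
A shortest path from a vertex to an end of such an edge consists of good edges.
So for a suitable $C_L$, all but $C_L\ord(Q)$ vertices have only good edges within graph distance $2L+2$.

Around such a vertex we unfold the triangles one by one.
This gives a map from the simply connected hexagon $\{i+j+k=0,\ |i|,|j|,|k|\le2L\}$ of the triangular lattice to the arrangement, which is an isomorphism around each vertex.
Opposite edges at a vertex are collinear, so the three families of lattice lines map into lines $a_i^*,b_j^*,c_k^*$.
This gives (i) and (ii).
Lines from different families cross at the image of a lattice point, so they are distinct.
If $a_i=a_{i'}$ with $i\ne i'$, then $b_0^*$ closes up after at most $2L$ vertices, all of degree $6$, forcing $|Q|\le4L+1$.
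The other two families are treated in the same way.

If $i+j+k=0$, the nine points whose indices differ from $i,j,k$ by at most $1$ are the intersections of two triples of grid lines.
By Chasles' theorem \cite[Proposition~4.1]{GT}, a cubic through eight of them contains the ninth.
Take a cubic through $a_2$ and eight of the nine points with indices in $\{-1,0,1\}$.
The six neighbours of $(0,0,0)$, taken in cyclic order from $(1,-1,0)$, put all points with indices $\pm2$ on this cubic.
For $t\ge2$, the centre $(t,1-t,-1)$ then adds $a_{t+1}$, and symmetric centres add the other points with indices $\pm(t+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:proof}

We deduce Theorem~\ref{thm:structure} from the following strengthening of \cite[Theorem~1.1]{LS20}.

\begin{theorem}\label{thm:hyperplane}
Let $D\ge4$ and $n\ge CD$.
Let $P\subset\RR\PP^D$ be a set of $n$ points in general position with $\eps(P)\le c$, and put $K=K(P)$.
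Then either a hyperplane contains all but at most $3K/2$ points of $P$, or there is a closed coset $X$ on an elliptic normal or rational acnodal curve of degree $D+1$ with $|P\setminus X|\le10^4K$ and $|X\setminus P|=O(DK)$.
\end{theorem}

The proof is by induction on $D$.
Lemma~\ref{lem:lift} raises the dimension at the cost of a constant factor in the number of exceptional points, and Lemma~\ref{lem:clean} wins this factor back.
Proposition~\ref{prop:base} is the base case.
We call hyperplanes, rational normal curves and genus one curves \emph{carriers}.

\begin{lemma}\label{lem:lift}
There is an absolute constant $s$ with the following property.
Let $D\ge4$, $n\ge30D$ and $k\le n/10$, and let $P\subset\RR\PP^D$ be a set of $n$ points in general position.
Suppose that for $s$ points $p\in P$, all but at most $k$ points of $P_p$ lie on a hyperplane or a genus one curve.
Then some carrier contains all but at most $4k+7$ points of $P$.
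\end{lemma}

\begin{proof}
If a hyperplane occurs, we take its preimage.
So assume that each of the $s$ points $p$ gives a genus one curve $\delta_p\subset\CC\PP^{D-1}$ of degree $D$.
If $D\ge5$, every projection from a point is birational on $\delta_p$, because the image has degree at least $D-2>D/2$.
If $D=4$, there are $O(1)$ exceptions by Lemma~\ref{lem:LS}(a).
For $s$ large, we can thus select four of the points, $p_1,\dots,p_4$, such that projection from $\pi_{p_i}(p_j)$ is birational on $\delta_i=\delta_{p_i}$ whenever $i\ne j$.

Let $Y_i$ be the cone over $\delta_i$ with vertex $p_i$.
Let $W$ be the set of points of $P\setminus\{p_1,\dots,p_4\}$ on all four cones, so that $|W|\ge n-4k-4>12D$.
The cones are distinct irreducible surfaces of degree $D$, since a $2$-dimensional irreducible cone with two vertices is a plane.
By Lemma~\ref{lem:off}(a), some quadric contains $Y_2$ but not $Y_1$.
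So $W$ lies on a curve of degree at most $2D$ in $Y_1$.
The lines among its components carry at most $4D$ points of $W$.
Every other component projects onto $\delta_1$ and has degree at least $D$, so there are at most two of them.
One of these, $\delta$, contains more than $4D$ points of $W$.
Every quadric containing some $Y_i$ then contains $\delta$.
Hence $\delta\subset Y_i$ and $\pi_{p_i}(\delta)=\delta_i$ for all $i$.

Let $y\in\delta$ be generic, and let $y'\in\delta$ have the same image under $\pi_{p_j}$.
For $i\ne j$, the two points have the same image under $\pi_{p_ip_j}$, and hence under $\pi_{p_i}$, by the choice of the four points.
So $y'$ lies on both lines $p_iy$ and $p_jy$, and $y'=y$.
Thus all the maps $\pi_{p_j}$ and $\pi_{p_ip_j}$ are birational on $\delta$.

It follows that $\deg\delta=D+\mu$, where $\mu$ is the multiplicity of each $p_j$ on $\delta$.
If $\mu=0$, then $\delta$ is a rational normal curve or lies in a hyperplane.
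If $\mu\ge1$, then $\delta$ is non-degenerate.
A hyperplane through $p_1,p_2,p_3$ and $D-3$ further points of $\delta$ gives $3\mu+D-3\le D+\mu$, so $\mu=1$.
By Lemma~\ref{lem:LS}(b), $\delta$ is then a genus one curve.

It remains to show that $\delta$ misses at most three points of $W$.
The curve $\delta'=\pi_{p_1p_2}(\delta)$ is non-degenerate of degree at most $D$ in $\CC\PP^{D-2}$, and it has at most three singular points.
Indeed, for $D=4$ it is a plane curve of degree at most $4$.
For $D\ge5$, a hyperplane through three singular points and $D-5$ others would meet it at least $D+1$ times.

As $\pi_{p_1p_2}$ is injective on $W$, it suffices to consider $x\in W$ whose image is a smooth point of $\delta'$.
For $i=1,2$, choose a point $y_i$ of the normalisation of $\delta$ that maps to $\pi_{p_i}(x)\in\delta_i$.
Both $y_1$ and $y_2$ map to the smooth point $\pi_{p_1p_2}(x)$, so $y_1=y_2$ by birationality.
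The corresponding point of $\delta$ lies on both lines $p_1x$ and $p_2x$, so it is $x$.
\end{proof}

\begin{lemma}\label{lem:clean}
There is an absolute constant $\eta>0$ with the following property.
Let $D\ge4$ and $n\ge D/\eta$.
Let $P\subset\RR\PP^D$ be a set of $n$ points in general position with $\eps(P)\le\eta$, and put $K=K(P)$.
Suppose that a carrier $V$ misses exactly $k\le\eta n/D$ points of $P$.
Then one of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $V$ is a hyperplane and $k\le3K/2$.
\item $V$ is an elliptic normal or rational acnodal curve, and it contains a closed coset $X$ with $|X\setminus P|=O(DK)$. Each $x\in P\setminus X$ lies on at least $10^{-4}\binom{n-1}{D-1}$ ordinary hyperplanes whose other points are in $X$. In particular, $k\le|P\setminus X|\le10^4K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $V$ is a hyperplane.
Fix $x\in P\setminus V$ and a $(D-2)$-subset $S$ of $P\cap V$.
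The $n-k-D+2$ hyperplanes spanned by $S$, $x$ and another point of $P\cap V$ contain no further point of $P\cap V$.
Each other point of $P\setminus V$ lies on at most one of them.
Thus
\[ \ord(P)\ge k\binom{n-k}{D-2}\frac{n-2k-D+3}{D-1}\ge\frac23k\binom{n-1}{D-1}, \]
which gives (a).

Now let $V$ be a curve, and let $A$ be the set of points of $P$ that are smooth points of $V$.
Then $|P\setminus A|\le k+1$.
No planar projection $P_S$ is collinear, so each has at least $3|P_S|/7$ ordinary lines~\cite{KM}.
Hence $DK=\eps(P)n\ge6/7$.
Put $\Lambda=DK+k$, so that $\Lambda\le2\eta n$.

A point of $P\setminus A$ and $D-1$ points of $A$ span a hyperplane with at most two more points of $A$.
So only a proportion $O((k+1)/n)$ of the $D$-subsets of $A$ span a hyperplane that meets $P\setminus A$.
Therefore
\[ \eps(A)=O(\Lambda/n)=O(\eta). \]
On a rational normal curve we would have $\eps(A)=1$, so $V$ is a genus one curve, defined over $\RR$.

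\emph{Finding a coset.}
Choose a $(D-2)$-subset $S$ of $A$ with $\eps(A_S)\le\eps(A)$.
By~\ref{G1}, all but $O(\Lambda n)$ pairs $(a,b)$ from $A\setminus S$ satisfy $a+b\in\omega-\sum S-(A\setminus S)$.
Lemma~\ref{lem:GT}(a) gives a real coset $X=H+x_0$ with
\[ |X\setminus A|=O(\Lambda),\qquad |A\setminus X|=O(\Lambda+D)=O(\eta n). \]
As $H$ is large, $V$ is elliptic or acnodal.

\emph{The coset is closed.}
Call a $D$-subset $Y$ of $A$ \emph{balanced} if $\omega-\sum Y\in X$.
If $Y$ is not balanced, then either it spans an ordinary hyperplane of $A$, or $\omega-\sum Y\in A\setminus X$.
By conditioning on $D-1$ of its points, we see that the latter has probability $O(\eta)$ for a random $Y$.
So a random $Y$ is balanced with probability $1-O(\eta)$.

Suppose that $A\setminus X$ has a subset $W$ of size $\lfloor n/(4D)\rfloor$.
The mean $\mu$ of $|Y\cap W|$ lies in $[1/5,1/3]$.
So $|Y\cap W|=0$ with probability at least $2/3$, and $|Y\cap W|=1$ with probability at least $\mu-\mu^2\ge4/25$.
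Conditioned on either event, $Y$ is still balanced with probability $1-O(\eta)$.
Choose at random a $(D-1)$-subset $U$ of $A\setminus W$, a point $y\in W$, and a point $z\in A\setminus(W\cup U)$.
With probability $1-O(\eta)>0$, both $U\cup\{y\}$ and $U\cup\{z\}$ are balanced and $z\in X$.
But then $y-z\in H$, so $y\in X$, a contradiction.

Hence $|A\setminus X|<n/(4D)$ and $|P\setminus X|\le n/(3D)$.
At least two thirds of the $D$-subsets of $A$ now lie in $X$, and one of them is balanced.
This says that $X$ is closed.

\emph{Points outside the coset.}
Let $B=P\cap X$ and $x\in P\setminus X$.
We claim that for at least half of the $(D-2)$-subsets $S$ of $B$, at least $|X|/1000$ lines through $\pi_S(x)$ meet $\pi_S(X)$ exactly once.
For $x\notin V$ this follows from Lemmas~\ref{lem:off}(b) and~\ref{lem:GT}(b).
For $x\in V$ it holds for every $S$, because $X$ is closed, so a line through two points of $\pi_S(X)$ meets the cubic only in $\pi_S(X)$.

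From these lines discard those through the image of a point of $S$, of $X\setminus P$, or of $P\setminus(X\cup\{x\})$.
This removes $O(\eta n)$ lines and leaves at least $n/2000$ ordinary lines of $P_S$.
So the number of ordinary hyperplanes consisting of $x$ and $D-1$ points of $B$ is at least
\[ \frac12\binom{|B|}{D-2}\frac{n}{2000(D-1)}\ge\frac1{4000}\binom{|B|}{D-1}\ge10^{-4}\binom{n-1}{D-1}. \]
Thus $k\le|P\setminus X|\le10^4K$, and then $|X\setminus P|=O(\Lambda)=O(DK)$.
\end{proof}

\begin{prop}\label{prop:base}
For every $\kappa>0$, if $P\subset\RR\PP^4$ is a set of $n$ points in general position, with $n$ sufficiently large and $\eps(P)$ sufficiently small, then some carrier contains all but at most $\kappa n$ points of $P$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$ and $\eps(P)\to0$.
The notation $o(\cdot)$ refers to this sequence.
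Let $L\to\infty$ so slowly that $L^2=o(n)$ and $C_L\eps(P)\to0$, and put $m=4L+2$.

Call a hyperplane or plane curve \emph{large} if it contains at least $n/L$ points of the set under consideration.
If the members of a family of large hyperplanes or curves pairwise share at most $9$ points, then by inclusion--exclusion there are fewer than $2L$ of them, and their sizes sum to at most $n+o(n)$.

Two hyperplanes share at most three points of $P$, and each contains at most $(1-\kappa)n$ points.
So at least $(\kappa-o(1))n^2$ ordered pairs of points of $P$ lie in no large hyperplane.
Call these pairs \emph{free}.

\emph{Step 1: small hyperplanes are rarely dense.}
Call a quadruple $(p,q,a,b)$ of distinct points of $P$ \emph{flat} if there are a non-large hyperplane $\Pi$ containing $q$ and $b$, and an arc of the pencil of hyperplanes through $p,q,a$, such that the union of the arc contains $b$ and at most $m$ points of $P\setminus\{p,q,a\}$, at least $m^{4/5}$ of them on $\Pi$.

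Fix $p$ and $a$.
In $P_{pa}$ such an arc is a wedge at $q$.
So $(q,b)$ is $m$-dense in $P_{pa}$ for the family of sets $(P\cap\Pi)\setminus\{p,a\}$ with $\Pi$ not large.
These sets need not project to curves, but any two share at most three points.
By Lemma~\ref{lem:dense}, there are $o(n^4)$ flat quadruples in total.

By Markov's inequality, there are therefore $(\kappa-o(1))n^2$ free pairs $(p,q)$ that begin only $o(n^2)$ flat quadruples and satisfy $C_L\ord(P_{pq})=o(n^2)$, uniformly in the pair.
Call these pairs \emph{typical}.

\emph{Step 2: for a typical pair, an irreducible cubic contains $n-o(n)$ points of $Q=P_{pq}$.}
Let $t_i$ be the number of $i$-point lines of $Q$.
Since $(p,q)$ is free, no line is large.
Melchior's inequality $\sum_{i\ge4}(i-3)t_i\le t_2$ (see \cite[Section~3]{GT}) shows that $O(Lt_2)=o(n^2)$ pairs lie on lines with $4$ to $L$ points.
By the Szemer\'edi--Trotter theorem~\cite{ST}, $O(n^2/i^3+n/i)$ lines have at least $i$ points.
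Summing dyadically, $O(n^2/L)$ pairs lie on lines with $L$ to $n/L$ points.
So all but $o(n^2)$ pairs lie on $3$-point lines $\{a_0,b_0,c_0\}$ for which Lemma~\ref{lem:grid} provides a grid and a cubic $\gamma$.

Suppose that $\gamma$ has a line $\lambda$ as a component.
A grid line that is not a component meets $\gamma$ only in its three points of $Q$, so one of these is on $\lambda$.
Applying this to the disjoint triples $\{a_i,b_i,c_{-2i}\}$ shows that $\lambda$ contains more than three points of $Q$.
So $\lambda$ is real and is not a grid line.
As $\lambda$ was any line component, no grid line is a component, and each has exactly one of its points on $\lambda$.

Say $b_0\in\lambda$ and $a_0\notin\lambda$.
The grid lines through $a_0$ bound a wedge with exactly $m$ points of $Q$, half of them on $\lambda$.
The preimage of $\lambda$ is a hyperplane through $p$ and $q$, so it is not large.
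Hence $(p,q,a_0,b_0)$ is flat.
It follows that $\gamma$ is reducible for only $o(n^2)$ of the $3$-point lines.

If $\gamma$ is irreducible, the same wedges show that each ordered pair from $\{a_0,b_0,c_0\}$ is $m$-dense, with witness $Q\cap\gamma$.
Two irreducible cubics share at most $9$ points.
By Lemma~\ref{lem:dense}, the non-large cubics witness only $o(n^2)$ pairs.
So the sizes of the large irreducible cubics have sum at most $n+o(n)$, while their squares have sum at least $n^2-o(n^2)$.
The largest therefore has size $n-o(n)$.

\emph{Step 3: lifting to $3$-space.}
At least $\kappa n/4$ points $p$ satisfy $\eps(P_p)=o(1)$ and begin at least $\kappa n/4$ typical pairs.
Fix such a $p$, and let $R=P_p\subset\RR\PP^3$.
For each typical $(p,q)$, Step~2 gives an irreducible cubic cone $Y_q$ with vertex $q$ that misses at most $k$ points of $R$, where $k=o(n)$ is independent of $q$.

Two of these cones meet in a curve of degree at most $9$.
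Let $Z$ be the union of its components that contain more than $k+27$ points of $R$.
Then $Z$ misses $o(n)$ points of $R$ and contains no line.
By B\'ezout's theorem, $Z$ lies on every $Y_q$, so each component of $Z$ projects from $q$ onto the cubic $\pi_q(Y_q)$.

Some component $\delta$ contains an unbounded number of the vertices $q$.
It is not planar, as it would then project from these vertices to a line.
By Lemma~\ref{lem:LS}(a), one of them is a smooth point from which projection is birational.
So $\delta$ is a quartic.

Suppose that $Z$ has another component.
By Lemma~\ref{lem:LS}(a), it contains a point $z\notin\delta$ for which $\pi_z$ is birational on $\delta$.
For each vertex $q$ that is a smooth point of $\delta$, we have $z\in Y_q$, so the line $zq$ meets $\delta$ again or is tangent at $q$.
Thus $\pi_z(q)$ is singular on the plane quartic $\pi_z(\delta)$.
This is possible for only $O(1)$ points $q$, a contradiction.
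Hence $Z=\delta$.

A plane through a point of $R\setminus\delta$ and two points of $R\cap\delta$ contains at most two more points of $\delta$.
Together with $\eps(R)=o(1)$, this shows that all but $o(n^3)$ triples of $R\cap\delta$ extend to coplanar quadruples in $R\cap\delta$.
By Lemma~\ref{lem:LS}(c), $\delta$ is a genus one curve.

So for at least $\kappa n/4$ points $p$, all but $o(n)$ points of $P_p$ lie on a genus one curve.
Lemma~\ref{lem:lift} now gives a carrier that misses $o(n)$ points of $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperplane}]
Let $s$ and $\eta$ be as in Lemmas~\ref{lem:lift} and~\ref{lem:clean}.
Take $\eps_0\le10^{-6}\eta$ small and $C_0\ge30s/\eta$ large, so that Proposition~\ref{prop:base} applies with $\kappa=\eta/4$ whenever $n\ge4C_0$ and $\eps(P)\le\eps_0$.
We prove by induction on $D\ge4$ that if
\[ n\ge C_0D\qquad\text{and}\qquad\eps(P)\le\eps_0\left(1-\frac{s}{n-D}\right)^D, \]
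then some carrier misses at most $\eta n/D$ points of $P$.
The case $D=4$ holds by the choice of constants.

Let $D\ge5$.
The $s$ points $p$ with the smallest values of $\eps(P_p)$ satisfy $\eps(P_p)\le\eps(P)n/(n-s)$.
Projection leaves $n-D$ unchanged, so these sets $P_p$ satisfy the induction hypothesis.
By Lemma~\ref{lem:clean}, each of them lies on a hyperplane or a genus one curve, apart from at most
\[ 10^4K(P_p)\le k:=2\cdot10^4\,\eps_0n/D \]
points.
Lemma~\ref{lem:lift} gives a carrier that misses at most $4k+7\le\eta n/D$ points of $P$.
This completes the induction.

Since $(1-s/(n-D))^D\ge1/2$, Lemma~\ref{lem:clean} applies to $P$ whenever $n\ge C_0D$ and $\eps(P)\le\eps_0/2$.
The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
With $D=d+1$ we have $K(P')\le2K$ and $\eps(P')\le2KD/n$, so Theorem~\ref{thm:hyperplane} applies to $P'$.
In its second case, the curve shares more than $2(D+1)$ points with the sphere, and so lies on it.
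A real curve of odd degree has a real point on the hyperplane at infinity, whereas the sphere has none.
As observed in~\cite{LS21}, the degree $d+2$ must therefore be even.
\end{proof}

\section{Proof of Theorems~\ref{thm:min}, \ref{thm:odd} and~\ref{thm:orchard}}\label{sec:proof2}

We work on $\SS^d\subset\RR\PP^D$, with $D=d+1$ and $r=d+2$.
For odd $d$ we have just seen that only the first case of Theorem~\ref{thm:hyperplane} occurs.
For even $d$ we need to count hyperplanes in a coset.

\begin{lemma}\label{lem:count}
Let $d\ge4$ be even and $n\ge Cd$.
A closed coset of size $n$ on a curve of degree $r$ in $\CC\PP^{r-1}$ has at most $M_d(n)$ $r$-point hyperplanes.
Equality holds for some closed coset contained in $\SS^d$.
\end{lemma}

\begin{proof}
For a closed coset $H+x$, we must count the $r$-subsets of $H$ with sum $g=\omega-rx\in H$.
Their number is given by a formula of Li and Wan~\cite{LW}; we follow the proof by characters due to Kosters~\cite{Kosters}.
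A character $\chi$ of order $e$ satisfies
\begin{equation}\label{eq:char}
\prod_{a\in H}(1+\chi(a)t)=(1-(-t)^e)^{|H|/e}.
\end{equation}
Write $b_e=\binom{n/e}{r/e}$.
As $r$ is even, orthogonality shows that the required number is
\begin{equation}\label{eq:LW}
\frac1n\sum_{e\mid\gcd(n,r)}(-1)^{r/e}\,b_e\sum_{\chi\text{ of order }e}\overline{\chi(g)}.
\end{equation}
The group $H$ is $\ZZ_n$, or $\ZZ_{n/2}\times\ZZ_2$ with $4\mid n$.
If $H$ is the group $G$ in the definition of $M_d(n)$, the triangle inequality bounds \eqref{eq:LW} by $M_d(n)$.
Two cases remain.

Suppose that $H$ is cyclic and $G$ is not, so $4$ divides $n$ and $r$.
By the triangle inequality it suffices to compare the sums of $b_e$ over the elements of $H$ and of $G$ whose order $e$ divides $r$.
Both groups contain $\ZZ_{n/2}$.
Outside it, $G$ has two elements of order $2$, contributing $2b_2$.
Outside it, $H$ has at most $r$ relevant elements, each with $e\ge4$ and hence $b_e\le\sqrt{b_2}$.
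Since $b_2\ge r^2$, the sum for $G$ is larger.

Suppose that $G$ is cyclic and $H$ is not, so $r\equiv2\pmod4$.
The three characters of order $2$ have sum $\tau\in\{-1,3\}$ at $g$.
Group each character of odd order $e$ with its three multiples by these.
Together they contribute at most $|b_e-\tau b_{2e}|\le b_e+b_{2e}$, and summing gives at most $nM_d(n)$.

For equality, embed $G$ in the curve of Lemma~\ref{lem:curve}, with $\ZZ_n$ or the factor $\ZZ_{n/2}$ in the identity component.
Let $g=r/2$ or $g=(r/2,0)$, respectively.
The identity component is divisible, so $g=-rx$ for some real $x$.
For $\chi$ of order $e\mid r$, we have $\chi(g)=1$ if $\chi^{r/2}$ is trivial, and $\chi(g)=-1$ otherwise.
That is, $\chi(g)=(-1)^{r/e}$, and \eqref{eq:LW} equals $M_d(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
A set in general position with exactly $n-1$ points on a hyperplane has exactly $\binom{n-1}{D-1}$ ordinary hyperplanes, and generic choices give such sets on $\SS^d$.
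So let $P\subset\SS^d$ be in general position and not in a hyperplane, with $\ord(P)\le\binom{n-1}{D-1}$.
Then $K(P)\le1$ and $\eps(P)\le D/n$, so Theorem~\ref{thm:hyperplane} applies.
In its first case exactly one point is off the hyperplane.
This settles odd $d$.

Let $d$ be even.
A subset of a genus one curve consisting of $b$ smooth points, with $N$ $r$-point hyperplanes, has $\binom bD-rN$ ordinary hyperplanes.
By Lemma~\ref{lem:count}, the minimum over closed cosets of size $n$ is $\binom nD-rM_d(n)$, and it is attained on $\SS^d$.
This is at most $\binom{n-1}{D-1}$, because $M_d(n)\ge\frac1n\binom nr$.
It is therefore enough to show that $P=X$ in the second case of Theorem~\ref{thm:hyperplane}.

Put $B=P\cap X$, $b=|B|$, $h=|X|$ and $w=h-b$.
Then $w=O(D)$ and $n-b\le10^4$.
Let $N$ be the number of $r$-point hyperplanes of $B$.
Translate $X$ to its subgroup, and let $\chi$ be a non-trivial character.
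The product $\prod_{a\in B}(1+\chi(a)t)$ is \eqref{eq:char} divided by $w$ of its factors.
On the circle $|t|=\rho=\sqrt{r/h}$, its modulus is thus at most $\exp(h\rho^2/2+2w\rho)\le\exp(r)$.
By Cauchy's estimate and orthogonality,
\[ N\le\frac1h\binom br+\exp(r)\left(\frac hr\right)^{r/2}\le\left(\frac1h+\frac{10^{-5}}{h^2}\right)\binom br. \]
Here the second inequality uses $\binom br/h^2\ge2^{-r}r^{-2}(h/r)^{r-2}$, together with $r\ge6$ and the fact that $h/r$ is large.
Since $\frac rb\binom br=\binom{b-1}{D}$, we obtain
\begin{equation}\label{eq:B}
\ord(B)\ge(1-10^{-5})\binom{b-1}{D-1},\qquad\text{and}\qquad\ord(B)>\binom{b-1}{D-1}\ \text{ if }w\ge1.
\end{equation}

Suppose that there is a point $x\in P\setminus X$.
We bound the number of ordinary hyperplanes of $B$ that pass through $x$.
If $x$ is on the curve there are none, since $X$ is closed.
Otherwise, count them together with a $(D-2)$-subset $S$ of their points in $B$.
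Each then corresponds to an ordinary line of $B_S$ through $\pi_S(x)$.
Such a line is tangent to the cubic or passes through the image of a point of $S\cup(X\setminus P)$.
If $\pi_S(x)$ is off the cubic, there are at most $6+D+w=O(D)$ such lines.
By Lemma~\ref{lem:off}(b), the remaining sets $S$ form a proportion $O(D/n)$, and each gives at most $n$ lines.
So the number of these hyperplanes is at most
\[ O(D)\binom b{D-2}\Big/\binom D2=O\left(\frac1n\right)\binom{n-1}{D-1}. \]
As $|P\setminus X|\le10^4$, nearly all ordinary hyperplanes of $B$ are ordinary for $P$.
Lemma~\ref{lem:clean}(b) supplies further ordinary hyperplanes through $x$.
With \eqref{eq:B} this gives
\[ \ord(P)\ge\bigl(1-10^{-5}-O(D/n)+10^{-4}\bigr)\binom{n-1}{D-1}>\binom{n-1}{D-1}, \]
a contradiction.
Hence $P=B$, and the second part of \eqref{eq:B} forces $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
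Either $\eps(P')$ exceeds an absolute constant, or Theorem~\ref{thm:hyperplane} gives $k\le3K(P')/2$.
In both cases $\ord(P')\ge cT$.
Conversely, $\ord(P')\le\binom n{d+1}$ always holds, which is enough if $n-k=d+1$.
Otherwise every ordinary hypersphere contains one of the $k$ points off a fixed richest hypersphere, so there are at most $k\binom{n-1}d$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orchard}]
Let $P\subset\SS^d$ be in general position, with $N$ $r$-point hyperplanes.
We may assume that $P$ is not in a hyperplane, as otherwise $N=0$.
Counting $D$-subsets gives $\ord(P)+rN\le\binom nD$.
For even $d$, Theorem~\ref{thm:min} and Lemma~\ref{lem:count} now give $t_d(n)=M_d(n)$.

Let $d$ be odd, and let $c_1\le1/3$ be a constant for which Theorem~\ref{thm:hyperplane} holds.
If $\eps(P)>c_1$, then $rN\le(1-c_1)\binom nD$.
Otherwise a hyperplane misses at most $3c_1n/(2D)\le n/(2D)$ points.
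It is spanned by at least half of all $D$-subsets, so $rN\le\frac12\binom nD$.
The upper bound follows, since $\binom nD\le(1+O(D/n))\binom{n-1}D$.

For the lower bound we place an orchard configuration in $\RR^d$ and add the point at infinity.
A related use of planar orchards in counting spheres appears in Purdy and Smith~\cite{PS}.
Lemma~\ref{lem:curve} provides an elliptic normal curve of degree $d+1$ in $\RR^d$.
By averaging over the prescribed sum, some coset $X$ of its subgroup of order $n-1$ in the identity component has at least
\[ \frac1{n-1}\binom{n-1}{d+1}=\frac1{d+1}\binom{n-2}d \]
hyperplanes with exactly $d+1$ points.
Each is a $(d+2)$-point hypersphere of $X\cup\{\infty\}$.

We claim that $X\cup\{\infty\}$ is in spherical general position after a generic linear transformation.
Any $d$ points of $X$ are affinely independent, which takes care of the subsets containing $\infty$.
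It remains to consider points $x_0,\dots,x_d\in X$ on a hyperplane.
They satisfy an affine dependence $\sum\lambda_ix_i=0$, $\sum\lambda_i=0$, unique up to scaling, with all $\lambda_i\ne0$.
They lie on a $(d-2)$-sphere only if $\sum\lambda_i|x_i|^2=0$.

Split $x_1,\dots,x_d$ into two non-empty parts.
Each part lies on a hyperplane that misses $x_0$, so some quadratic polynomial vanishes at $x_1,\dots,x_d$ but not at $x_0$.
Hence $q\mapsto\sum\lambda_iq(x_i)$ is a non-zero functional on quadratic forms.
A generic positive definite form avoids the kernels of all these finitely many functionals, which proves the claim.
Finally, inversion in a point outside $X$ produces the required set of $n$ points in $\RR^d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} S.~Ball, \emph{On sets defining few ordinary planes}, Discrete Comput.\ Geom.\ \textbf{60} (2018), 220--253.

\bibitem{BJ} S.~Ball and E.~Jimenez, \emph{On sets defining few ordinary solids}, arXiv:1808.06388.

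\bibitem{BM} S.~Ball and J.~Monserrat, \emph{A generalisation of Sylvester's problem to higher dimensions}, J.~Geom.\ \textbf{108} (2017), 529--543.

\bibitem{CF} B.~Chazelle and J.~Friedman, \emph{A deterministic view of random sampling and its use in geometry}, Combinatorica \textbf{10} (1990), 229--249.

\bibitem{CEGSW} K.~L.~Clarkson, H.~Edelsbrunner, L.~J.~Guibas, M.~Sharir, and E.~Welzl, \emph{Combinatorial complexity bounds for arrangements of curves and spheres}, Discrete Comput.\ Geom.\ \textbf{5} (1990), 99--160.

\bibitem{GT} B.~Green and T.~Tao, \emph{On sets defining few ordinary lines}, Discrete Comput.\ Geom.\ \textbf{50} (2013), 409--468.

\bibitem{Harris} J.~Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{KM} L.~M.~Kelly and W.~O.~J.~Moser, \emph{On the number of ordinary lines determined by $n$ points}, Canad.\ J.~Math.\ \textbf{10} (1958), 210--219.

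\bibitem{Kosters} M.~Kosters, \emph{The subset sum problem for finite abelian groups}, J.~Combin.\ Theory Ser.~A \textbf{120} (2013), 527--530.

\bibitem{LW} J.~Li and D.~Wan, \emph{Counting subset sums of finite abelian groups}, J.~Combin.\ Theory Ser.~A \textbf{119} (2012), 170--182.

\bibitem{LMMSSZ} A.~Lin, M.~Makhul, H.~Nassajian Mojarrad, J.~Schicho, K.~Swanepoel, and F.~de Zeeuw, \emph{On sets defining few ordinary circles}, Discrete Comput.\ Geom.\ \textbf{59} (2018), 59--87.

\bibitem{LS19} A.~Lin and K.~Swanepoel, \emph{Ordinary planes, coplanar quadruples, and space quartics}, arXiv:1808.10847.

\bibitem{LS20} A.~Lin and K.~Swanepoel, \emph{On sets defining few ordinary hyperplanes}, Discrete Analysis 2020:4, 34~pp.

\bibitem{LS21} A.~Lin and K.~Swanepoel, \emph{Ordinary hyperspheres and spherical curves}, arXiv:1905.09639.

\bibitem{Mat} J.~Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

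\bibitem{PS} G.~B.~Purdy and J.~W.~Smith, \emph{Lines, circles, planes and spheres}, Discrete Comput.\ Geom.\ \textbf{44} (2010), 860--882.

\bibitem{ST} E.~Szemer\'edi and W.~T.~Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\end{thebibliography}

\end{document}
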